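\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\gz}{\mathsf{g}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\pS}{\partial\Sigma}
\newcommand{\hh}{\tfrac12}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\d}{\mathsf{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Diff}{Diff}
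\DeclareMathOperator{\tr}{tr}

\begin{document}
\sloppy

\title[Darboux coordinates on Teichm\"uller spaces]{Global Darboux coordinates on Teichm\"uller spaces of arbitrary hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every complete hyperbolic surface has a Teichm\"uller space of quasiconformal deformations with square integrable dilatation. For the interior of a compact surface with ideal boundary, it is a completion of the symplectic manifold studied by Alekseev and Meinrenken. We extend their symplectic form and Virasoro moment map to all oriented complete hyperbolic surfaces, with no condition on the topology, the ideal boundary or the injectivity radius. Our main result is that the space always has a canonical global Darboux chart: it is symplectomorphic to its entire tangent space, equivariantly for the isometries of the surface. The Wolpert formula, on the other hand, does not extend. We give a surface on which it diverges for every pants decomposition.
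\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A complete hyperbolic surface $X$, always assumed connected and oriented, is a quotient of the Poincar\'e disk $\DD$ by a discrete torsion-free subgroup of $G=\operatorname{PSU}(1,1)$. Adding the part of the unit circle on which this group acts discontinuously, one obtains a surface $\Sigma$ with interior $X$ and \emph{ideal boundary} $\pS$. For compact $\Sigma$, Alekseev and Meinrenken \cite{AM} constructed a weak symplectic form on the space $\Teich(\Sigma)$ of hyperbolic structures that are smooth up to the boundary, modulo isotopies fixing the boundary. They showed that $\Teich(\Sigma)$ is a Hamiltonian Virasoro space. For $\chi(\Sigma)<0$ they also proved a Wolpert formula, and deduced global Darboux coordinates from it.

In this paper we drop the compactness assumption altogether. Thus $X$ may have infinite genus, cusps, infinitely many trumpet ends, non-compact boundary components, and arbitrarily short closed geodesics. We also drop boundary smoothness, and work with the \emph{square integrable Teichm\"uller space}
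\[ \Teich_2(X)=\Big\{f\colon X\to Y\text{ quasiconformal}\ \Big|\ \int_X|\mu_f|^2<\infty\Big\}\Big/\sim. \]
Here $\mu_f$ is the Beltrami coefficient, the integral is with respect to hyperbolic area, and $\sim$ is Teichm\"uller equivalence. Its tangent space at $X$ is the Banach space $Q(X)$ of holomorphic quadratic differentials that are bounded and square integrable. The quasiconformal self-maps of $X$ with square integrable Beltrami coefficient define a group $\Mod_2(X)$ acting on $\Teich_2(X)$.

\bigskip\noindent{\bf Theorem A.}
For every $X$, the space $\Teich_2(X)$ has a natural weak symplectic form $\omega$, invariant under $\Mod_2(X)$ and under change of base point. It is strongly nondegenerate if the lengths of the closed geodesics of $X$ have a positive lower bound. If $\Sigma$ is compact, then $\Teich(\Sigma)$ injects into $\Teich_2(X)$ with dense image, and $\omega$ pulls back to the form of \cite{AM}.
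\bigskip

The points of $\Teich_2(X)$ that are smooth up to $\pS$ form a subset $\Teich_2^\infty(X)$, equal to $\Teich(\Sigma)$ in the compact case. Each of them induces a projective structure on $\pS$, and hence a Hill operator $\frac{d^2}{dx^2}+T$. Let $\widetilde{\Diff}_c(\pS)$ be the universal cover of the identity component of the group of compactly supported diffeomorphisms of $\pS$.

\bigskip\noindent{\bf Theorem B.}
For every $X$, the group $\widetilde{\Diff}_c(\pS)$ acts on $\Teich_2(X)$ by symplectomorphisms. On $\Teich_2^\infty(X)$ this action is Hamiltonian, with equivariant moment map given by minus the Hill operator.
\bigskip

We come to the main result. Give $Q(X)$ the constant 2-form $\omega_0(\phi,\psi)=\Im\int_X\phi\bar\psi$.

\bigskip\noindent{\bf Theorem C.}
For every complete hyperbolic surface $X$ there is a canonical diffeomorphism
\[ \Psi\colon \Teich_2(X)\to Q(X),\qquad \Psi^*\omega_0=\omega. \]
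It takes the base point to $0$, and it is equivariant for the orientation preserving isometries of $X$. The function $\|\Psi\|_2^2$ is the $\bar\partial$-energy of the harmonic representative.
\bigskip

Expanding $\Psi=\sum_n(x_n+iy_n)e_n$ in an $L^2$-orthonormal basis, we get global coordinates in which $\omega=\sum_n\d y_n\wedge\d x_n$. The series converges absolutely on every pair of tangent vectors. If $X$ has infinite area and a positive lower bound for the lengths of closed geodesics, the theorem says that $\Teich_2(X)$ is symplectomorphic to the standard Hilbert space $\ell^2(\C)$. This covers the completions of all the infinite-dimensional spaces $\Teich(\Sigma)$, whatever the Euler characteristic. It also covers surfaces such as $\C-(\Z+i\Z)$ and all infinite covers of closed surfaces.

One might expect to prove Theorem C by summing the Wolpert formula of \cite{AM},
\begin{equation}\label{eq:wolpert}
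\omega=\hh\sum_i\d\ell_i\wedge\d\tau_i+\sum_j\pi_j^*\omega_N,
\end{equation}
over an infinite pants decomposition. Here $\ell_i,\tau_i$ are length and twist parameters, and $\pi_j^*\omega_N$ is the contribution of the $j$-th trumpet. However, the formula is false in this generality.

\bigskip\noindent{\bf Theorem D.}
There is a complete hyperbolic surface $X$, a union of pairs of pants and trumpets, with two tangent vectors $\phi,\psi\in Q(X)$ that are smooth up to $\pS$, such that for every pants decomposition
\[ \sup_j\big|\pi_j^*\omega_N(\phi,\psi)\big|=\infty. \]
In particular, the series \eqref{eq:wolpert} diverges in every order of summation.
\bigskip

Darboux coordinates for surfaces of finite area go back to Wolpert \cite{Wp}. Those of \cite{AM} combine his formula with the charts of Alekseev--Chekeres--Youmans \cite{ACY} on hyperbolic Virasoro orbits. The symplectic construction of \cite{AM} has since been extended to real projective structures by Khazaeipoul--Meinrenken \cite{KM}, and to disks with a cone point by Alekseev--Dalipi--Shatashvili \cite{ADS}. Both papers concern compact surfaces and smooth boundary data. On the complex analytic side, the Weil--Petersson geometry of $\Teich_2(\DD)$ was developed by Nag--Verjovsky \cite{NV} and Takhtajan--Teo \cite{TT}. It was extended to bordered surfaces by Radnell--Schippers--Staubach, and to surfaces without arbitrarily short geodesics by Yanagishita; see \cite{Ya} and the survey \cite{SS}. In those cases $\omega$ is a multiple of the known K\"ahler form. Theorems A and B mainly set the stage, and the proof of Theorem B adapts that of \cite{AM}. We know of no earlier global Darboux theorem for surfaces of infinite type. McDuff's theorem \cite{Mc} on nonpositively curved K\"ahler manifolds assumes finite dimension and completeness, and neither holds here in general.

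Here is an outline of the proof of Theorem C. Harmonic maps identify $\Teich_2(X)$ with $Q(X)$. For closed surfaces this is due to Wolf \cite{Wo} and Hitchin \cite{Hi}, and for the disk to Diaf--Markovi\'c--Mesbah \cite{DMM}; see also \cite{MY}. In this chart $\omega$ is a circle invariant K\"ahler form whose moment map is a multiple of the energy $E$, as Hitchin found in the closed case. In finite dimensions, properness of $E$ would now give a Darboux chart, by a result of Karshon--Tolman \cite{KT}. We use instead a Liouville vector field $Z$ with $ZE=2E$, and show that its flow is complete and contracts the whole space to a point in negative time. (A flow of this kind on finite-dimensional spaces, defined by renormalized volume, is studied in \cite{BBV}.) The difficulty is that $E$ gives no uniform control in the collars of short geodesics. The key estimate says that the K\"ahler metric is almost diagonal with respect to the periods along these geodesics, uniformly in their lengths. As a result, each period satisfies a differential inequality of its own.

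The paper is organized as follows. Section 2 introduces the function spaces and the collar estimates. Section 3 treats the parametrization by harmonic maps. In Sections 4 and 5 we construct $\omega$ and prove Theorems A and B. Theorem C is proved in Section 6, which does not depend on Section 5. Theorem D is proved in Section 7.

\section{Hyperbolic structures on arbitrary surfaces}

Throughout, $\gz$ is the metric of $X$ and $\Delta\le0$ is its Laplacian. Functions are integrated against hyperbolic area. Until Section 7, the letter $C$ denotes constants independent of $X$ and of all other data.

\subsection{Spaces of metrics}
Let $\cS^k$ be the Banach space of tensor fields of a given type that lie in the Sobolev space $W^{k,2}(X)$, and whose lifts to $\DD$ have uniformly bounded $C^{k,1/2}$-norms on unit balls. Products are continuous on $\cS^k$. Put $\cS=\bigcap_k\cS^k$.

\begin{definition}
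$\Hyp_2(X)$ is the set of hyperbolic metrics $\gz'$ on $X$ such that $\gz'-\gz\in\cS$ and $\gz'\ge c\gz$ for some $c>0$. A \emph{smooth family} is a map $t\mapsto\gz_t\in\Hyp_2(X)$, defined on an open subset of a Banach space, such that $t\mapsto\gz_t-\gz$ is smooth into every $\cS^k$. The derivatives of smooth families are called \emph{variations}.
\end{definition}

None of the notions $\cS$, $\Hyp_2(X)$ and smooth family changes if $\gz$ is replaced by another element of $\Hyp_2(X)$.

\begin{lemma}\label{lem:linear}
Let $\nabla$ be the trivial connection on functions, or the Levi-Civita connection of some $\gz'\in\Hyp_2(X)$ on the bundle $(TX,\gz')$. Let $R\ge c>0$ be a symmetric endomorphism, bounded together with all its derivatives. Then $\nabla^*\nabla+R\colon\cS^{k+2}\to\cS^k$ is an isomorphism, and it annihilates no nonzero bounded section.
\end{lemma}
\begin{proof}
Solve $(\nabla^*\nabla+R)s=f$ with Dirichlet conditions on an exhaustion of $X$. Integration by parts and the maximum principle give $\|s\|_p\le c^{-1}\|f\|_p$ for $p=2,\infty$, and a limit of these solutions obeys the same bounds. Now apply the interior Schauder and Sobolev estimates on unit balls in $\DD$. The global Sobolev estimate follows by integrating the squared local one over the centers $x\in X$, so the injectivity radius plays no role. A bounded solution of the homogeneous equation satisfies $\Delta|s|^2\ge2c|s|^2$, and vanishes by the Omori--Yau maximum principle.
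\end{proof}

Two quasiconformal maps from $X$ to complete hyperbolic surfaces are Teichm\"uller equivalent if their lifts to $\DD$ have the same boundary values, up to an element of $G$. For $\gz'\in\Hyp_2(X)$, the identity map $(X,\gz)\to(X,\gz')$ defines a point $[\gz']\in\Teich_2(X)$.

\subsection{Quadratic differentials}
In a conformal coordinate, write $\gz=\rho|\d z|^2$ and $\phi=\phi(z)\d z^2$. We denote by $\phi\bar\psi$ the function $\rho^{-2}\phi(z)\overline{\psi(z)}$ on $X$, and put $|\phi|^2=\phi\bar\phi$ and $\la\phi,\psi\ra=\int\phi\bar\psi$. Let $Q^2$ be the Hilbert space of square integrable holomorphic quadratic differentials. Its bounded elements form the space $Q=Q(X)$, with norm $\|\phi\|_2+\|\phi\|_\infty$. By the Cauchy estimates, $Q$ embeds continuously in $\cS$.

We need two standard properties of the orthogonal projection $P$ from measurable $L^2$ quadratic differentials onto $Q^2$. First, $P$ maps $L^2\cap L^\infty$ boundedly to $Q$. Indeed, on $\DD$ it is given by a $G$-invariant kernel whose size is a multiple of the integrable function $\cosh^{-4}(\operatorname{dist}/2)$; see \cite[Chapter III]{Kr}. Second, since $X$ is complete of curvature $-1$, H\"ormander's estimate gives
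\begin{equation}\label{eq:hormander}
\|s-Ps\|_2\le C\|\bar\partial s\|_2.
\end{equation}

\subsection{Collars}
Let $\epsilon\le\hh$ be a small absolute constant, to be fixed in Lemma \ref{lem:theta}. A primitive closed geodesic $\gamma$ is \emph{short} if its length $\ell$ is less than $\epsilon$. Its annular cover is
\[ \{z=x+iy\mid |y|<\pi/2\}/(z\sim z+\ell),\qquad \gz=\frac{|\d z|^2}{\cos^2y}. \]
The differential $\d z^2$ has pointwise norm $\cos^2y$. By the collar lemma, the regions $\{\cos y\ge\ell/2\}$ embed disjointly in $X$. Put $U_\gamma=\{\cos y>\ell\}$. The \emph{thick part} of $X$ is the complement of all the $U_\gamma$ and of the open cusp neighborhoods with boundary length $1$. The injectivity radius there is at least $\epsilon/2$. For $\phi\in Q^2$, define
\[ a_\gamma(\phi)=\frac1\ell\int_0^\ell\phi(x)\,\d x,\qquad m(\phi)=\sup_{\text{thick part}}|\phi|. \]
The mean value inequality gives $m(\phi)\le C\|\phi\|_2$. Estimates like the following are well known; compare \cite{BW}.

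\begin{lemma}\label{lem:collar}
For $\phi\in Q^2$ we have $|a_\gamma(\phi)|\le\ell^{-2}m(\phi)$, and $|\phi-a_\gamma(\phi)\d z^2|\le Cm(\phi)$ on $U_\gamma$. Furthermore, with suprema over the short geodesics,
\begin{equation}\label{eq:sup}
\sup_\gamma|a_\gamma(\phi)|\le\|\phi\|_\infty\le\sup_\gamma|a_\gamma(\phi)|+Cm(\phi).
\end{equation}
\end{lemma}
\begin{proof}
On $\partial U_\gamma$ we have $|\phi(z)|\le\ell^{-2}m(\phi)$. This bounds the Fourier coefficients of $\phi(z)$, of which $a_\gamma(\phi)$ is the constant one. At Euclidean distance $s$ from $\partial U_\gamma$ we get
\[ |\phi(z)-a_\gamma(\phi)|\le C\ell^{-2}m(\phi)\,e^{-2\pi s/\ell}, \]
by summing the Fourier series if $s\ge\ell$, and by the maximum principle if $s\le\ell$. Multiplying by $\cos^2y\le(\ell+s)^2$ gives the second claim. In a cusp $\{y>1\}/(z\sim z+1)$, square integrability leaves only positive frequencies, so $|\phi|\le m(\phi)y^2e^{-2\pi(y-1)}$. This proves the upper bound in \eqref{eq:sup}, and the lower bound is clear.
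\end{proof}

In particular, $Q=Q^2$ with equivalent norms if the lengths of closed geodesics have a positive lower bound.

Define a weight $W=W_\gamma$ by $W=1/\cos y$ on $U_\gamma$ and $W=1/\ell$ elsewhere. It is bounded and Lipschitz, with $W\ge1$ and $|\nabla W|\le W$.

\begin{lemma}\label{lem:theta}
If $\epsilon$ is small enough, then for each short $\gamma$ there is $\Theta=\Theta_\gamma\in Q^2$ with $a_\gamma(\Theta)=1$ and
\[ \int_{U_\gamma}|\Theta|^2\ge\ell,\qquad \|W\Theta\|_2^2\le C\ell,\qquad m(\Theta)+\|\Theta\|_{L^2(X-U_\gamma)}\le C\ell^2. \]
\end{lemma}
\begin{proof}
Orthogonality of the Fourier modes gives, for any $\phi$ holomorphic on $U_\gamma$,
\begin{equation}\label{eq:parseval}
\int_{U_\gamma}|\phi|^2\ge|a_\gamma(\phi)|^2\int_{U_\gamma}\cos^2y\,\d x\,\d y\ge\ell\,|a_\gamma(\phi)|^2.
\end{equation}
Choose a cutoff $\chi$ equal to $1$ on $U_\gamma$, supported in $\{\cos y>\ell/2\}$, with $|\nabla\chi|\le C$. The region $\{\ell/2\le\cos y\le\ell\}$ has area at most $4$, and $\d z^2$ has norm at most $\ell^2$ there. By \eqref{eq:hormander}, the differential $\sigma=\chi\d z^2-P(\chi\d z^2)$ satisfies $\|\sigma\|_2\le C\ell^2$. It is holomorphic on $U_\gamma$, so $|a_\gamma(\sigma)|\le C\ell^{3/2}$, with $C$ independent of $\epsilon$. Fix $\epsilon$ so that this is at most $\hh$, and put
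\[ \Theta=\frac{\chi\d z^2-\sigma}{1-a_\gamma(\sigma)}. \]
The first inequality is \eqref{eq:parseval}. For the second, note that $\|W\chi\d z^2\|_2^2\le\int\d x\,\d y=\pi\ell$ and $\|W\sigma\|_2\le C\ell$. Finally, $\chi\d z^2$ and $\sigma$ both have $L^2$-norm at most $C\ell^2$ on the $\epsilon$-neighborhood of $X-U_\gamma$. Together with the mean value inequality, this gives the third.
\end{proof}

\section{Hyperbolic structures from quadratic differentials}

\subsection{Harmonic maps}
We use the following two results.
\begin{enumerate}
\item[(H1)] Every quasiconformal homeomorphism $f$ of $\DD$ has the same boundary values as a quasiconformal harmonic diffeomorphism (Markovi\'c \cite{Ma}). The latter is the unique harmonic map at bounded distance from $f$ (see \cite{BH}).
\item[(H2)] The Hopf differential gives a bijection from the quasiconformal harmonic diffeomorphisms of $\DD$, modulo composition on the left with $G$, onto the bounded holomorphic quadratic differentials. These diffeomorphisms are bi-Lipschitz (Wan \cite{Wa}).
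\end{enumerate}
By the uniqueness assertions, both statements descend to $X$. The harmonic map $h\colon X\to Y$ with Hopf differential $q$ pulls the metric of $Y$ back to
\[ \gz_q=(H+L)\,\gz+q+\bar q,\qquad H=|\partial h|^2=e^u,\quad L=|\bar\partial h|^2=|q|^2e^{-u}. \]
Here $L<H$, and $u$ is the unique bounded solution of the Bochner equation
\begin{equation}\label{eq:bochner}
\hh\Delta u=H-L-1.
\end{equation}
Note that $L\le|q|$. The Omori--Yau principle therefore gives
\begin{equation}\label{eq:Hbound}
1\le H\le1+\|q\|_\infty.
\end{equation}
The linearization of \eqref{eq:bochner} involves the operator
\[ D_q=-\hh\Delta+H+L. \]

\begin{lemma}\label{lem:energy}
If a quasiconformal map $f\colon X\to Y$ has finite $\bar\partial$-energy $\int_X|\bar\partial f|^2$, then so does its harmonic representative $h$.
\end{lemma}
\begin{proof}
We may assume that $X$ is non-compact. Distances between maps are measured on their lifts. Approximate $f$ by a smooth map $f_1$ of finite $\bar\partial$-energy, at distance at most $1$ from $f$. Then $f_1$ is at some finite distance $r$ from $h$. Exhaust $X$ by compact smooth domains $\Omega_n$, and run the harmonic map heat flow on $\Omega_n$ with initial and boundary values $f_1$. The distance to $h$ is a subsolution of the heat equation, so it stays at most $r$. The flow therefore remains in a compact part of $Y$, and converges to a harmonic map $h_n$ by Hamilton's theorem \cite{Ha}. The energy decreases along the flow, while the integral of the Jacobian $|\partial f_1|^2-|\bar\partial f_1|^2$ is preserved. Hence
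\[ \int_{\Omega_n}|\bar\partial h_n|^2\le\int_X|\bar\partial f_1|^2. \]
By Cheng's gradient estimate \cite{Ch}, a subsequence of $h_n$ converges smoothly on compact sets to a harmonic map at distance at most $r$ from $h$. This limit is $h$ by (H1), and Fatou's lemma concludes the proof.
\end{proof}

\begin{proposition}\label{prop:wolf}
The metrics $\gz_q$, $q\in Q$, form a smooth family in $\Hyp_2(X)$, and $q\mapsto[\gz_q]$ is a bijection $Q\to\Teich_2(X)$.
\end{proposition}
\begin{proof}
Let $q\in Q$. Interior estimates bound all derivatives of $u$, so $L\in\cS$. Equation \eqref{eq:bochner} reads $(-\hh\Delta+R)u=L$ with $R=(e^u-1)/u\ge1$. Thus $u\in\cS$ by Lemma \ref{lem:linear}, and $\gz_q\in\Hyp_2(X)$. Since $D_q\colon\cS^{k+2}\to\cS^k$ is invertible, the implicit function theorem shows that $u$ depends smoothly on $q$.

Injectivity follows from (H1). For surjectivity, let $f\colon X\to Y$ have $\mu_f\in L^2$. A change of variables gives, for any quasiconformal map,
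\begin{equation}\label{eq:inverse}
\int_Y|\bar\partial(f^{-1})|^2=\int_X\frac{|\mu_f|^2}{1-|\mu_f|^2}.
\end{equation}
By Lemma \ref{lem:energy}, the harmonic representative $h_1\colon Y\to X$ of $f^{-1}$ has finite $\bar\partial$-energy. Since $|\partial h_1|\ge1$, we get $\mu_{h_1}\in L^2(Y)$. Apply \eqref{eq:inverse} to $h_1$, and Lemma \ref{lem:energy} to $h_1^{-1}$. We find that the harmonic representative of $f$ has $\int L<\infty$. Its Hopf differential is bounded and satisfies $|q|^2=HL$, so it lies in $Q$.
\end{proof}

\subsection{The smooth structure}
From now on we identify $\Teich_2(X)$ with $Q$.

\begin{proposition}\label{prop:slice}
The map $\Hyp_2(X)\to Q$, $\gz'\mapsto[\gz']$, is continuous for the topology of $\cS$, and takes smooth families to smooth maps. If a variation $k$ of $\gz_q$ has image $\phi\in Q$, then
\begin{equation}\label{eq:split}
k=\frac{d}{dt}\Big|_{t=0}\gz_{q+t\phi}+\Lie_V\gz_q
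\end{equation}
for a vector field $V\in\cS$.
\end{proposition}
\begin{proof}
Every element of $\Hyp_2(X)$ is taken to some $\gz_q$ by pullback under a harmonic diffeomorphism at bounded distance from the identity. This diffeomorphism is an isometry between two elements of $\Hyp_2(X)$, so it preserves $\cS$ and smooth families, as well as Teichm\"uller classes. It is therefore enough to work near $\gz_q$.

Let $\exp$ be the exponential map of $\gz_q$. For small $V\in\cS^{j+2}$, let $\tau(\gz',V)\in\cS^j$ be the tension field of $\exp V\colon(X,\gz)\to(X,\gz')$, transported back along the geodesics $\exp(sV)$. It is a smooth expression in the 2-jet of $V$ and in the 1-jet of $\gz'-\gz_q$ at $\exp V$. The map $\exp V$ is bi-Lipschitz, so composition with it is bounded on $L^2$. Hence, for each $r$, the map $\tau$ is of class $C^r$ in $(\gz'-\gz_q,V)\in\cS^n\times\cS^{j+2}$ once $n$ is large enough.

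We have $\tau(\gz_q,0)=0$. The derivative in $V$ at this point is minus the Jacobi operator $\nabla^*\nabla+R$, where
\[ \gz_q(RV,V)=|e_1\wedge V|^2_{\gz_q}+|e_2\wedge V|^2_{\gz_q} \]
for a $\gz$-orthonormal frame $e_1,e_2$. As $\gz$ and $\gz_q$ are comparable, $R\ge c>0$. Lemma \ref{lem:linear} and the implicit function theorem give a solution $V(\gz')$ of $\tau=0$, continuous in $\gz'$ and smooth on smooth families. By (H1), $\exp V(\gz')$ is the harmonic representative. Thus $(\exp V(\gz'))^*\gz'=\gz_{q'}$, where $q'=[\gz']$ is the $(2,0)$-part of the left side. This proves the first assertion. Differentiating gives \eqref{eq:split}, with $V\in\cS$ because $j$ was arbitrary.
\end{proof}

Every point of $\Teich_2(X)$ is represented by a surface $Y=(X,\gz_q)$. Then $\Hyp_2(Y)=\Hyp_2(X)$, and so $\Teich_2(Y)=\Teich_2(X)$. By the two propositions, the transition maps between the charts $Q(X)$ and $Q(Y)$ are smooth. Hence the smooth structure does not depend on the base point.

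\section{Symplectic structure on $\Teich_2(X)$}

\subsection{The Atiyah--Bott form}
We use the coframe conventions of \cite[Section 3]{AM}. Write a local oriented orthonormal coframe as $\theta=\alpha_1+i\alpha_2$. The spin connection $\kappa$ is defined by $\d\theta=i\kappa\wedge\theta$, and the metric is hyperbolic exactly when
\[ A=\frac12\begin{pmatrix}\alpha_2&\alpha_1-\kappa\\ \alpha_1+\kappa&-\alpha_2\end{pmatrix} \]
is flat. Given a variation $k$ of $\gz'\in\Hyp_2(X)$, we vary the local coframes while keeping their transition functions fixed. Then $\delta\theta=\hh\theta\circ k+i\beta\theta$, where $k$ is viewed as an endomorphism and $\beta$ is a real function on $X$. We require $\beta\in\cS$. The variation $\delta A$ is then a $\d_A$-closed 1-form of class $\cS$ with values in the adjoint bundle. For two variations, put
\begin{equation}\label{eq:AB}
\omega_{AB}(k,k')=\int_X\tr(\delta A\wedge\delta'A)=\frac12\int_X\big(\Re(\delta\theta\wedge\overline{\delta'\theta})-\delta\kappa\wedge\delta'\kappa\big).
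\end{equation}

\begin{lemma}
The form $\omega_{AB}$ is independent of the choices of $\beta$. It descends to a 2-form $\omega$ on $\Teich_2(X)$, invariant under change of base point and under $\Mod_2(X)$.
\end{lemma}
\begin{proof}
Changing $\beta$, or adding $\Lie_V\gz'$ to $k$ with $V\in\cS$, changes $\delta A$ by $\d_A\xi$. The section $\xi$ is linear in $V$, $\nabla V$ and the change of $\beta$, so $\xi\in\cS$. The integrand changes by $\d\tr(\xi\,\delta'A)$. This has integral zero by Gaffney's theorem \cite{Ga}: on a complete surface, $\int\d\eta=0$ whenever $\eta$ and $\d\eta$ are integrable. By \eqref{eq:split}, the form descends. Its definition makes no reference to the base point. Finally, an element of $\Mod_2(X)$ is represented by a harmonic map, which is an isometry $(X,\gz_q)\to(X,\gz)$ with $q\in Q$. Such a map preserves $\Hyp_2(X)$, smooth families and \eqref{eq:AB}.
\end{proof}

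\subsection{The form in the harmonic chart}
For $q\in Q$ and $\phi,\psi\in Q^2$, define
\[ \la\phi,\psi\ra_q=\int\phi\bar\psi\,e^{-u},\qquad F_\phi=D_q^{-1}(\phi\bar q\,e^{-u}),\qquad E(q)=\|q\|_q^2=\int L. \]
The complex function $F_\phi$ lies in $W^{2,2}(X)$, and in $\cS$ if $\phi\in Q$. We use the notation $\la\ ,\ \ra_q$ and $\|\ \|_q$ for non-holomorphic differentials as well. By \eqref{eq:bochner}, the derivative of $u$ in the direction $\phi\in Q$ is $2\Re F_\phi$. Consider the Hermitian form
\begin{equation}\label{eq:h}
h_q(\phi,\psi)=\la\phi-qF_\phi,\psi\ra_q=\la\phi,\psi\ra_q-\int F_\phi\,D_q\overline{F_\psi}.
\end{equation}

\begin{proposition}\label{prop:form}
We have $\omega_q=\Im h_q$, and $\omega=\d\vartheta$ where $\vartheta_q(\psi)=\hh\Im\la q,\psi\ra_q$. Furthermore,
\begin{equation}\label{eq:compare}
\hh\|\phi\|_q^2\le h_q(\phi,\phi)\le\|\phi\|_q^2,\qquad \d E_q(\phi)=2\Re h_q(\phi,q).
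\end{equation}
\end{proposition}
\begin{proof}
Put $e^{2w}=\rho e^u$. A coframe for $\gz_q$ and its spin connection are
\[ \theta=e^w\d z+e^{-w}\overline{q(z)}\,\d\bar z,\qquad \kappa=i(\partial w-\bar\partial w). \]
Let $\delta,\delta'$ be the derivatives in the directions $\phi,\psi$, so that $\delta w=\Re F_\phi$ and
\[ \delta\theta=\delta w\,e^w\d z+e^{-w}\,\overline{(\phi-q\,\delta w)(z)}\,\d\bar z. \]
The term $\delta\kappa\wedge\delta'\kappa=\d\delta w\wedge\d\delta'w$ integrates to zero. Using $\d z\wedge\d\bar z=-2i\,\d x\wedge\d y$ in \eqref{eq:AB}, we obtain
\begin{align*}
\omega_q(\phi,\psi)&=\Im\la\phi-q\,\delta w,\ \psi-q\,\delta'w\ra_q\\
&=\Im\la\phi,\psi\ra_q-\Im\la q\,\delta w,\psi\ra_q+\Im\la q\,\delta'w,\phi\ra_q.
\end{align*}
The last line is $\delta(\vartheta(\psi))-\delta'(\vartheta(\phi))$. By the definition of $F_\phi$ and $F_\psi$, it also equals
\[ \Im\la\phi,\psi\ra_q+\int\Re F_\phi\,D_q\Im F_\psi-\int\Re F_\psi\,D_q\Im F_\phi=\Im h_q(\phi,\psi). \]
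Next let $I=\int F_\phi D_q\overline{F_\phi}$. Since $D_q\ge2L$, we have $I\ge2\|qF_\phi\|_q^2$. Hence
\[ I=\la qF_\phi,\phi\ra_q\le(I/2)^{1/2}\|\phi\|_q, \]
which gives $0\le I\le\hh\|\phi\|_q^2$. Finally, $\d E_q(\phi)=2\Re\la\phi,q\ra_q-2\int L\Re F_\phi=2\Re h_q(\phi,q)$.
\end{proof}

Thus $\omega$ is smooth, closed and weakly nondegenerate. By \eqref{eq:Hbound} and \eqref{eq:compare}, $h_q$ is equivalent to the $L^2$ inner product, so $\omega$ is strongly nondegenerate when $Q=Q^2$. This proves Theorem A except for its last sentence.

\begin{remark}
At $q=0$, the vector $\phi$ corresponds to the harmonic Beltrami differential $\overline{\phi(z)}/\rho$, and $\omega=\omega_0$. Since the base point is arbitrary, $\omega$ is a constant multiple of the imaginary part of the Weil--Petersson pairing at every point.
\end{remark}

\section{$\Teich_2(X)$ as a Hamiltonian Virasoro space}

\subsection{Coframes near the ideal boundary}
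A \emph{0-metric} on $\Sigma$ is a metric $\gz'$ on $X$ such that $y^2\gz'$ extends to a smooth metric on $\Sigma$, where $y$ is a boundary defining function. It is a fiber metric on the 0-tangent bundle, which is locally spanned by $y\partial_x,y\partial_y$. A smooth tensor on this bundle with compact support in $\Sigma$ lies in $\cS$ if and only if it vanishes along $\pS$. Indeed, its covariant derivatives then vanish there too, and $y^2$ is integrable near a boundary point while the constant $1$ is not.

Let $\Teich_2^\infty(X)$ be the set of classes of 0-metrics in $\Hyp_2(X)$. Such metrics agree with $\gz$ along $\pS$. In this section, smooth families have finitely many parameters, and are also required to be jointly smooth as 0-metrics.

Near a boundary point, or near a boundary circle, choose oriented coordinates $x,y$ in which $\gz$ agrees with $y^{-2}(\d x^2+\d y^2)$ along $\pS=\{y=0\}$.

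\begin{lemma}\label{lem:ds}
A smooth family of 0-metrics in $\Hyp_2(X)$ has a smooth family of coframes near $y=0$, equal to $(\d x/y,\d y/y)$ along $\pS$, whose connection forms restrict on the curves $y=\mathrm{const}$ to
\[ A=\begin{pmatrix}O(y)&y^{-1}+O(1)\\ -yT+O(y^2)&O(y)\end{pmatrix}\d x. \]
Here $T$ is the Hill potential, and $O(y^j)$ means $y^j$ times a smooth function.
\end{lemma}
\begin{proof}
Orthonormalize $(\d x/y,\d y/y)$. Then $\alpha_1-\d x/y$ and $\alpha_2-\d y/y$ are ordinary smooth 1-forms. If the second one pulls back to $s(x)\d x$ on $\pS$, a rotation by the angle $ys(x)$ makes this pullback zero. For such a coframe, \cite[Sections 3.3 and 7.2]{AM} show that $(\alpha_1+\kappa)/2y$ is smooth and pulls back to $-T\d x$.
\end{proof}

The variations of these coframes vanish along $\pS$. After cutting off the function $\beta$, they may therefore be used in \eqref{eq:AB}.

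\subsection{The compact case}
\begin{proof}[End of the proof of Theorem A]
Let $\Sigma$ be compact. Along $\pS$, any hyperbolic 0-metric has a coframe $((a\,\d x+c\,\d y)/y,\ \d y/y)$ with $a>0$ \cite[Section 3.3]{AM}. It thus agrees there with the pullback of $\gz$ under $(x,y)\mapsto(x+cy/a,\,y/a)$. So an isotopy fixing $\pS$ moves it into $\Hyp_2(X)$, and this can be done smoothly in parameters. We obtain a map $\Teich(\Sigma)\to\Teich_2(X)$ with image $\Teich_2^\infty(X)$. Two metrics with the same image are related by an isometry homotopic to the identity relative to $\pS$. This isometry is smooth on $\Sigma$, being a M\"obius map in hyperbolic charts, and so it is isotopic to the identity relative to $\pS$. Hence the map is injective.

The form of \cite{AM} is the integral of $\tr(\delta A\wedge\delta'A)$, computed with connections that are regular on $\Sigma$ and have boundary value $\left(\begin{smallmatrix}0&1\\-T&0\end{smallmatrix}\right)\d x$; see \cite[Sections 4.3, 6.4 and 7.4]{AM} or \cite[Theorem 4.1]{ADS}. The fixed gauge transformation $\operatorname{diag}(y^{1/2},y^{-1/2})$ takes the connections of Lemma \ref{lem:ds} to this form, and it does not change the integrand. So the two symplectic forms agree.

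For density, let $q\in Q$ and put $\gz_n=\gz+\chi(ny)(\gz_q-\gz)$, where $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. The cutoffs have uniformly bounded covariant derivatives, and the injectivity radius of $X$ is positive. Hence $\gz_n\to\gz_q$ in $\cS$. The curvature equation for $e^{w}\gz_n$ has linearization $-\hh\Delta_{\gz_q}+1$ at $(\gz_q,0)$. By Lemma \ref{lem:linear} and the implicit function theorem, the complete hyperbolic metrics conformal to $\gz_n$ also converge to $\gz_q$ in $\cS$. They are 0-metrics by Schwarz reflection, since $\gz_n=\gz$ near $\pS$. Their classes converge to $q$ by Proposition \ref{prop:slice}.
\end{proof}

\subsection{The moment map condition}\label{subsec:moment}
\begin{proof}[Proof of Theorem B]
A vector field $v=f(x)\partial_x$ with compact support in a boundary chart extends to
\[ \tilde v=\chi(y)\big(f\,\partial_x+yf'\,\partial_y\big), \]
where $\chi$ is a cutoff equal to $1$ near $0$. The flow of $\tilde v$ preserves $\d x/y$ and $\d y/y$ along $\pS$. By a partition of unity, every compactly supported isotopy of $\pS$ thus extends to a compactly supported isotopy of $\Sigma$ preserving $\gz$ along $\pS$. Its endpoint defines an element of $\Mod_2(X)$, determined by the lift of the boundary isotopy to $\partial\DD$. This gives a symplectic action of $\widetilde{\Diff}_c(\pS)$ preserving $\Teich_2^\infty(X)$. The induced projective structure, and hence the Hill operator, is equivariant.

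With the conventions of \cite{AM}, the generating vector $v^\sharp$ at $[\gz']$ is the class of $-\Lie_{\tilde v}\gz'$. The moment map condition says that
\begin{equation}\label{eq:moment}
\omega(v^\sharp,k')=\int_{\pS}f\,\delta'T\,\d x
\end{equation}
for every variation $k'$ that is smooth up to $\pS$. It suffices to check this for $v$ supported in a chart. Use the coframes of Lemma \ref{lem:ds}. Since $A$ is flat, $v^\sharp$ is represented by $-\Lie_{\tilde v}A=-\d_A\xi$, where
\[ \xi=\iota_{\tilde v}A=\begin{pmatrix}O(1)&f/y+O(1)\\ O(y)&O(1)\end{pmatrix}. \]
On the curves $y=\mathrm{const}$ we have $\tr(\xi\,\delta'A)=(-f\,\delta'T+O(y))\d x$. By Stokes' theorem,
\[ \omega(v^\sharp,k')=-\lim_{s\to0}\int_{y=s}\tr(\xi\,\delta'A)=\int f\,\delta'T\,\d x.\qedhere \]
\end{proof}

\section{The symplectic form in Darboux coordinates}

In this section $q\in Q$ and $E=E(q)$. It is essential that the constants $C$ depend neither on $\|q\|_\infty$ nor on the short geodesic $\gamma$.

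\subsection{Estimates in terms of the energy}

\begin{lemma}\label{lem:thick}
For all $\phi\in Q^2$,
\begin{equation}\label{eq:m}
m(\phi)\le C(1+E)^{1/2}\|\phi\|_q.
\end{equation}
On the collar $U_\gamma$ we have $H\le C(1+E)+|a_\gamma(q)|$.
\end{lemma}
\begin{proof}
Let $B$ be the embedded ball of radius $\epsilon/2$ about a point of the thick part. Let $\chi$ be a standard cutoff supported in $B$, equal to $1$ on the concentric ball $\hh B$. Multiply \eqref{eq:bochner} by $\chi^4$ and integrate. Using $0\le u\le2H^{1/2}$ and $|\Delta(\chi^4)|\le C\chi^2$, we find
\[ \int\chi^4H=\int\chi^4(L+1)+\frac12\int u\,\Delta(\chi^4)\le E+C+C\Big(\int\chi^4H\Big)^{1/2}. \]
Hence $\int_{\frac12B}H\le C(1+E)$. Since $L<H$, we have $\Delta H\ge H\Delta u\ge-2H$. The mean value inequality then gives $H\le C(1+E)$ on $\frac14B$. At the center of $B$,
\[ |\phi|^2\le C\int_{\frac14B}|\phi|^2\le C(1+E)\|\phi\|_q^2, \]
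which is \eqref{eq:m}. In particular $m(q)\le C(1+E)$.

If the maximum of $H$ on $\overline{U}_\gamma$ is attained on the boundary, it is at most $C(1+E)$. At an interior maximum, \eqref{eq:bochner} gives $H\le1+L\le1+|q|$, and Lemma \ref{lem:collar} gives $|q|\le|a_\gamma(q)|+Cm(q)$.
\end{proof}

The next lemma is the key estimate. The Cauchy--Schwarz inequality alone would give only a factor $\ell^{1/2}$ on the right side, which is not enough.

\begin{lemma}\label{lem:key}
Let $\gamma$ be a short geodesic of length $\ell$, and $\Theta=\Theta_\gamma$. For $\phi\in Q^2$ put $\phi'=\phi-a_\gamma(\phi)\Theta$. Then
\[ |\la\phi',\Theta\ra_q|+|h_q(\phi',\Theta)|\le C\ell\,(1+E)^{1/2}\|\phi\|_q. \]
\end{lemma}
\begin{proof}
We pair a weighted estimate for $\phi'$ with the dual weighted estimate for $\Theta$. Since $|a_\gamma(\phi)|\le\ell^{-2}m(\phi)$ and $e^{-u}\le1$, Lemma \ref{lem:theta} gives
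\[ m(\phi')\le Cm(\phi),\qquad \int_{X-U_\gamma}|\phi'|^2e^{-u}\le2\|\phi\|_q^2+Cm(\phi)^2. \]
As $a_\gamma(\phi')=0$, Lemma \ref{lem:collar} gives $|\phi'|\le Cm(\phi)$ on $U_\gamma$. Now $\int_{U_\gamma}W^{-2}\le\pi\ell$, and $W^{-1}=\ell$ outside $U_\gamma$. With \eqref{eq:m}, it follows that
\begin{equation}\label{eq:w1}
\|W^{-1}\phi'\|_q^2\le C\ell\,(1+E)\|\phi\|_q^2.
\end{equation}

For $F=F_\Theta$ we use an Agmon estimate. Multiply the equation $D_qF=\Theta\bar qe^{-u}$ by $W^2\bar F$ and integrate by parts. This is allowed because $W$ is bounded and Lipschitz. We get
\[ \frac12\int|\nabla(WF)|^2+\int\Big((H+L)W^2-\hh|\nabla W|^2\Big)|F|^2=\Re\la W\Theta,WqF\ra_q. \]
Since $|\nabla W|\le W$ and $H\ge1$, the left side is at least $\int LW^2|F|^2=\|WqF\|_q^2$. Therefore
\begin{equation}\label{eq:w2}
\|WqF\|_q\le\|W\Theta\|_q\le C\ell^{1/2}.
\end{equation}
By \eqref{eq:h}, $|h_q(\phi',\Theta)|=|\la\Theta-qF,\phi'\ra_q|$. Both terms in the lemma are thus bounded by $2\|W\Theta\|_q\|W^{-1}\phi'\|_q$, and the claim follows from \eqref{eq:w1} and \eqref{eq:w2}.
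\end{proof}

For the diagonal terms, \eqref{eq:compare} and Lemmas \ref{lem:theta} and \ref{lem:thick} give
\begin{equation}\label{eq:diag}
h_q(\Theta,\Theta)\ge\frac{\ell}{2\sup_{U_\gamma}H}\ge\frac{\ell}{C(1+E)(1+|a_\gamma(q)|)}.
\end{equation}

\subsection{The Liouville vector field}
Since $h_q$ is a Hilbert inner product on $Q^2$, there is a unique $Z(q)\in Q^2$ with
\begin{equation}\label{eq:Z}
h_q(Z(q),\psi)=\la q,\psi\ra_q\qquad\text{for all }\psi\in Q^2.
\end{equation}
Taking $\psi=Z(q)$ and using \eqref{eq:compare}, we find
\begin{equation}\label{eq:Znorm}
\|Z(q)\|_q\le2E^{1/2}.
\end{equation}

\begin{proposition}\label{prop:Z}
$Z$ is a smooth vector field on $Q$, with $Z(0)=0$ and derivative the identity at $0$. It satisfies $\Lie_Z\omega=2\omega$ and $ZE=2E$. For every short $\gamma$ there is a number $r=r_\gamma(q)\in[1,2]$ such that
\begin{equation}\label{eq:period}
\big|a_\gamma(Z(q))-r\,a_\gamma(q)\big|\le CE^{1/2}(1+E)^{3/2}\big(1+|a_\gamma(q)|\big).
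\end{equation}
\end{proposition}
\begin{proof}
Write $h_q(\phi,\psi)=\la M_q\phi,\psi\ra$, where $M_q\phi=P\big(e^{-u}(\phi-qF_\phi)\big)$. By Lemma \ref{lem:linear} and the boundedness of $P$ on $L^2\cap L^\infty$, the operator $M_q$ is bounded on $Q$ and depends smoothly on $q$. It is invertible on $Q^2$. We claim that it is invertible on $Q$ as well.

Let $\phi\in Q^2$ with $\psi=M_q\phi\in Q$. Lemma \ref{lem:key}, applied at $q$ and at $0$, gives
\[ a_\gamma(\phi)\,h_q(\Theta,\Theta)+O(\ell)=h_q(\phi,\Theta)=\la\psi,\Theta\ra=a_\gamma(\psi)\|\Theta\|_2^2+O(\ell), \]
with constants independent of $\gamma$. The right side is $O(\ell)$, because $|a_\gamma(\psi)|\le\|\psi\|_\infty$. By \eqref{eq:diag}, the periods $a_\gamma(\phi)$ are uniformly bounded, so $\phi\in Q$ by \eqref{eq:sup}. The claim follows from the open mapping theorem.

Hence $Z(q)=M_q^{-1}P(e^{-u}q)$ is a smooth map $Q\to Q$. At $q=0$ we have $u=0$ and $M_0=\mathrm{id}$, which gives the value and derivative of $Z$ there. By Proposition \ref{prop:form} and \eqref{eq:Z}, we have $\iota_Z\omega=2\vartheta$, so $\Lie_Z\omega=2\omega$. Likewise $ZE=2\Re h_q(Z,q)=2E$.

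Finally, put $\psi=\Theta$ in \eqref{eq:Z} and apply Lemma \ref{lem:key} to both sides. With \eqref{eq:Znorm}, this gives
\[ \big|a_\gamma(Z)\,h_q(\Theta,\Theta)-a_\gamma(q)\|\Theta\|_q^2\big|\le C\ell\,(1+E)^{1/2}E^{1/2}. \]
The ratio $r=\|\Theta\|_q^2/h_q(\Theta,\Theta)$ lies in $[1,2]$ by \eqref{eq:compare}. Dividing by $h_q(\Theta,\Theta)$ and using \eqref{eq:diag}, we obtain \eqref{eq:period}.
\end{proof}

\begin{proposition}\label{prop:flow}
The flow $\Lambda_t$ of $Z$ is defined for all $t\in\R$. For every $q\in Q$, we have $\Lambda_{-t}(q)\to0$ in $Q$ as $t\to\infty$.
\end{proposition}
\begin{proof}
Let $q(t)$ be a maximal integral curve. Then $E(q(t))=e^{2t}E(q(0))$. On a bounded subinterval of its domain, \eqref{eq:period} gives
\[ \Big|\frac{d}{dt}a_\gamma(q(t))\Big|\le K\big(1+|a_\gamma(q(t))|\big) \]
with $K$ independent of $\gamma$. By Gronwall's inequality, the periods of $q(t)$ and of $Z(q(t))$ are bounded on this interval, uniformly in $\gamma$. By \eqref{eq:m} and \eqref{eq:Znorm}, so are $m(q(t))$ and $m(Z(q(t)))$. Then \eqref{eq:sup} bounds the sup norms of $q(t)$ and $Z(q(t))$. By \eqref{eq:Hbound},
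\begin{equation}\label{eq:L2}
\|q\|_2^2\le(1+\|q\|_\infty)E,\qquad \|Z(q)\|_2^2\le4(1+\|q\|_\infty)E.
\end{equation}
So $Z(q(t))$ is bounded in $Q$. The curve therefore has a limit in $Q$ at any finite end of its domain, and can be continued. This proves completeness.

For $t\ge0$ put $b(t)=|a_\gamma(q(-t))|$, a locally Lipschitz function. Since $r\ge1$ in \eqref{eq:period}, we have almost everywhere
\[ b'\le-b+Ke^{-t}(1+b), \]
where $K$ depends only on $E(q(0))$. Equivalently, $(e^tb)'\le K+Ke^{-t}(e^tb)$. Hence
\[ b(t)\le e^K\big(\|q(0)\|_\infty+Kt\big)e^{-t}. \]
The right side tends to $0$ and does not depend on $\gamma$. Also $m(q(-t))\to0$ by \eqref{eq:m}. Thus $\|q(-t)\|_\infty\to0$ by \eqref{eq:sup}, and $\|q(-t)\|_2\to0$ by \eqref{eq:L2}.
\end{proof}

\subsection{The Darboux chart}
It remains to linearize $Z$. The local step is the usual argument for Euler-like vector fields (see \cite{Me}), which works equally well in a Banach space.

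\begin{proof}[Proof of Theorem C]
We show that the required map is
\begin{equation}\label{eq:Psi}
\Psi(q)=\lim_{t\to\infty}e^t\Lambda_{-t}(q).
\end{equation}
By Taylor's formula, the time dependent vector field $Y_s(p)=s^{-2}(Z(sp)-sp)$ extends smoothly to $s=0$, and vanishes to second order at $p=0$. Its flow $\eta_s$, with $\eta_0=\mathrm{id}$, is defined for $s\in[0,1]$ on a ball $B$ about $0$. After shrinking $B$, the map $\eta_1$ is a diffeomorphism from $B$ onto a neighborhood $U$ of $0$.

The curve $c(s)=s\,\eta_s(p)$ satisfies $s\,c'(s)=Z(c(s))$. Therefore
\[ \Lambda_{-t}\circ\eta_1=s\,\eta_s,\qquad s=e^{-t}. \]
It follows that the limit \eqref{eq:Psi} exists on $U$ and equals $\eta_1^{-1}$. Since $\Lambda_{-t}^*\omega=s^2\omega$, it also follows that $\eta_1^*\omega=s^{-2}(s\,\eta_s)^*\omega$. Letting $s\to0$ gives $\eta_1^*\omega=\omega_0$.

On the open set $\Lambda_t(U)$, the limit \eqref{eq:Psi} consequently exists and equals $e^t\,\eta_1^{-1}\circ\Lambda_{-t}$. This is a symplectomorphism from $(\Lambda_t(U),\omega)$ onto $(e^tB,\omega_0)$. By Proposition \ref{prop:flow}, any two points of $Q$ lie in $\Lambda_t(U)$ for large $t$. So $\Psi$ is everywhere defined, injective, and locally a symplectomorphism. It is onto, because the balls $e^tB$ exhaust $Q$.

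Orientation preserving isometries of $X$ act linearly on $Q$ and preserve $Z$, so they commute with $\Psi$. Finally, $E(q)=e^{2t}E(\Lambda_{-t}(q))$ for all $t$, and $E(p)/\|p\|_2^2\to1$ as $p\to0$ in $Q$, by \eqref{eq:Hbound}. Hence $\|\Psi(q)\|_2^2=E(q)$.
\end{proof}

\begin{remark}
The rotations $q\mapsto e^{i\alpha}q$ also preserve $Z$, so $\Psi$ linearizes Hitchin's circle action together with $\omega$. Unlike the chart of \cite{AM}, the map $\Psi$ involves no choices, but it is not given in closed form. We make no claim about the image of $\Teich_2^\infty(X)$ under $\Psi$.
\end{remark}

\section{Failure of the Wolpert formula}

In this section, constants may depend on the surface, but not on the index $j$ of the trumpet.

\subsection{The surface}
Let $X_1$ be a hyperbolic surface of genus one with three trumpets. Its fundamental group is free on generators $a,b,c_1,c_2$, with boundary loops $c_1$, $c_2$ and $([a,b]c_1c_2)^{-1}$. Take a locally finite triangulation of the plane with unbounded vertex degrees. Let the group act on the oriented edges as follows: $a$ and $b$ act trivially, $c_1$ rotates an edge to the next one about its initial vertex, and $c_2$ reverses it. The action is transitive, and $c_1c_2$ acts with order $3$. Let $X\to X_1$ be the corresponding covering.

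Every trumpet of $X_1$ lifts to a union of trumpets, and their neck lengths $\ell_j$ are unbounded. The lengths of closed geodesics of $X$ have a positive lower bound, so $Q=Q^2$. Cut the compact core of $X_1$ along two arcs that connect its three boundary circles and avoid the handle. The resulting compact piece $\Omega$ lifts homeomorphically, and its copies tile the complement $X'$ of the trumpets in $X$. In particular, the injectivity radius is bounded above on $X'$, so $X'$ contains no half-plane. A non-elementary complete hyperbolic surface is a union of pants, trumpets and half-planes \cite{AR}. Hence $X$ is a union of pants and trumpets.

Since $\Omega$ contains a handle, it has no nonzero Killing field. Korn's inequality and the trace inequality on $\Omega$, summed over the tiles, give for every smooth vector field $V$
\begin{equation}\label{eq:korn}
\int_{\partial X'}|V|^2\le C\int_{X'}|\Lie_V\gz|^2.
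\end{equation}

\subsection{The trumpet terms}
On the $j$-th trumpet we use the coordinate $z=x+iy$, with $x\in\R/\ell_j\Z$, $0<y\le\pi/2$, and $\gz=|\d z|^2/\sin^2y$. The neck is $y=\pi/2$. The ideal boundary $\CC_j$ is $y=0$, with Hill potential $T=-\frac14$. Let $\mathcal T$ be the space of real functions on $\pS$ that are trigonometric polynomials on finitely many $\CC_j$ and zero on the others. For $f\in\mathcal T$, let $v_f\in Q$ be the generating vector of $f\partial_x$ at the base point. It changes the Hill potential by
\[ \mathcal Df=-\hh(f'''-f'). \]

For $\phi\in Q$, define a formal Fourier series $\delta_\phi T$ on each $\CC_j$ by
\begin{equation}\label{eq:dT}
\int f\,\delta_\phi T\,\d x=\omega(v_f,\phi),\qquad f\in\mathcal T.
\end{equation}
By \eqref{eq:split}, $v_f$ is the projection to $Q^2$ of the $(2,0)$-part of $-\Lie_{\tilde v}\gz$. We may choose the extension $\tilde v$ to be holomorphic near $\pS$, and Stokes' theorem then gives $\delta_\phi T=-\hh\Re\phi(x)$ as Fourier series. If this is a trigonometric polynomial on $\CC_j$, then $\phi$ extends holomorphically across $\CC_j$ by reflection. In that case $\delta_\phi T$ is the actual variation of the Hill potential, by \eqref{eq:moment}.

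Suppose that on $\CC_j$ both $\delta_\phi T$ and $\delta_\psi T$ are trigonometric polynomials of mean zero. Then $\phi$ and $\psi$ preserve $\ell_j$ to first order, and their images in the trumpet space $N$ of \cite[Section 8.3]{AM} are tangent to an orbit of $\Diff(\CC_j)$. The moment map property of $\omega_N$ proved there gives
\begin{equation}\label{eq:trumpet}
\pi_j^*\omega_N(\phi,\psi)=\int_{\CC_j}k\,\delta_\psi T\,\d x,\qquad\text{where }\mathcal Dk=\delta_\phi T.
\end{equation}
This expression does not involve the pants decomposition.

\begin{lemma}\label{lem:coercive}
For all $f\in\mathcal T$ and all $j$, we have $\|f\|_{L^2(\CC_j)}\le C\|v_f\|_2$.
\end{lemma}
\begin{proof}
By \eqref{eq:split}, $v_f+\overline{v_f}=-\Lie_V\gz$ for a vector field $V$ with $V-\tilde v\in\cS$. On the trumpet, write $V=V(z)\partial_z+\overline{V(z)}\partial_{\bar z}$ and $\mu=\partial_{\bar z}V(z)$. Then $|\mu|=|v_f|$. Since $V-\tilde v$ has bounded hyperbolic length, $V(z)\to f(x)$ uniformly as $y\to0$. The coefficients of $e^{i\xi x}$ satisfy $V_\xi'+\xi V_\xi=-2i\mu_\xi$, so
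\[ f_\xi=e^{\xi\pi/2}V_\xi(\pi/2)+2i\int_0^{\pi/2}e^{\xi y}\mu_\xi(y)\,\d y. \]
As $f$ is real, it is enough to consider $\xi\le0$, where the exponentials are at most $1$. Parseval's identity gives
\[ \|f\|^2_{L^2(\CC_j)}\le C\int_{y=\pi/2}|V|^2\,\d x+C\iint|\mu|^2\,\d x\,\d y. \]
The first term is at most $C\|v_f\|_2^2$ by \eqref{eq:korn}. So is the second, since the hyperbolic area form dominates $\d x\,\d y$.
\end{proof}

\subsection{Divergence}
\begin{proof}[Proof of Theorem D]
Fix $j$ with $\xi=2\pi/\ell_j\le1$. Let $\Pi_j\subset\mathcal T$ be the plane spanned by $\cos\xi x$ and $\sin\xi x$ on $\CC_j$, and let $\Pi_j^\perp$ be its $L^2$-orthogonal complement in $\mathcal T$. The operator $\mathcal D$ is invertible on $\Pi_j$, with norm at most $\xi$. For $f\in\Pi_j$, let $p_f$ be the component of $v_f$ orthogonal, with respect to $\Re\la\ ,\ \ra$, to all $v_e$ with $e\in\Pi_j^\perp$. By Lemma \ref{lem:coercive},
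\begin{equation}\label{eq:p}
\|p_f\|_2=\inf_{e\in\Pi_j^\perp}\|v_{f+e}\|_2\ge C^{-1}\|f\|_{L^2}.
\end{equation}
We have $\omega_0(\,\cdot\,,ip_f)=-\Re\la\,\cdot\,,p_f\ra$. So \eqref{eq:dT} shows that
\[ \delta_{ip_f}T\in\Pi_j,\qquad \int f\,\delta_{ip_f}T\,\d x=-\|p_f\|_2^2. \]

Choose $f\in\Pi_j$ nonzero, and define $k\in\Pi_j$ by $\mathcal Dk=\delta_{ip_f}T$. By \eqref{eq:p},
\[ \|p_f\|_2^2=\Big|\int f\,\mathcal Dk\,\d x\Big|\le\xi\|f\|_{L^2}\|k\|_{L^2}\le C\xi\,\|p_f\|_2\|p_k\|_2. \]
Thus $\|p_k\|_2\ge c\,\ell_j\|p_f\|_2$, with $c>0$ independent of $j$. By \eqref{eq:trumpet},
\[ |\pi_j^*\omega_N(ip_f,ip_k)|=\|p_k\|_2^2\ge c\,\ell_j\,\|p_f\|_2\|p_k\|_2. \]
After normalizing, we have unit vectors $\phi_j,\psi_j\in Q^2$ with $|\pi_j^*\omega_N(\phi_j,\psi_j)|\ge c\,\ell_j$. Their variations of the Hill potential lie in $\Pi_j$, and so vanish on all other boundary circles.

Now choose distinct indices $j_n$ with $\ell_{j_n}\ge8^n$, and put
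\[ \phi=\sum_{n\ge1}2^{-n}\phi_{j_n},\qquad \psi=\sum_{n\ge1}2^{-n}\psi_{j_n}. \]
Both sums converge in $Q=Q^2$. On each boundary circle, at most one summand contributes to $\delta_\phi T$ and to $\delta_\psi T$. Hence $\phi$ and $\psi$ are smooth up to $\pS$, and \eqref{eq:trumpet} gives
\[ |\pi_{j_n}^*\omega_N(\phi,\psi)|\ge c\,4^{-n}\ell_{j_n}\ge c\,2^n.\qedhere \]
\end{proof}

\end{document}
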